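\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\op{{\rm op}}
\def\A{{\rm A}}
\def\D{{\rm D}}
\def\E{{\rm E}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\a{\alpha}
\def\b{\beta}
\def\bg{{\mathbf g}}
\def\be{{\mathbf e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Freeness and semisimplicity in type $\D_n$]
{Freeness and Semisimplicity of the Birman--Murakami--Wenzl Algebras of
Type $\D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Cohen, Gijsbers, and Wales that the
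Birman--Murakami--Wenzl algebra of type $\D_n$ has a basis of
$(2^n+1)n!!-(2^{n-1}+1)n!$ elements and is generically semisimple. A
recursion along Weyl group cosets produces a spanning set of this size. Its
linear independence, and semisimplicity, are read off from explicit symmetric
matrices on tensor space. No rewrite system, admissible root sets, tangles,
or structure theory of Brauer algebras is needed.
\end{abstract}

\maketitle

{\sc keywords:} Birman--Murakami--Wenzl algebra, BMW algebra, Coxeter group,
R-matrix, root system, semisimple algebra

\section{Introduction}
The BMW algebras of type $\A$ are due to Birman and Wenzl \cite{BirWen} and
Murakami \cite{Mur}, and their freeness to Morton and Wassermann
\cite{MorWas}. Cohen, Gijsbers, and Wales extended the definition to simply
laced diagrams in \cite{CGW} and determined the rank for type $\D_n$ in
\cite{CGWD}. Their proof brings words in the Brauer monoid into a normal form
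by rewrites that never raise the number of crossings. It builds on the
admissible sets of orthogonal roots of \cite{CGW2} and on the basis and the
semisimplicity of the Brauer algebra of type $\D_n$ established in
\cite{CFW}. The method of Cohen and Wales \cite{CW} for type $\E_n$, which
can be adapted to $\D_n$, has the same ingredients. Another proof of the
lower bound on the rank, by tangles around a pole, is in \cite{CGW3}, and
monodromy representations of the algebra are constructed in \cite{Chen}.

The purpose of this paper is a direct proof of the main theorem of
\cite{CGWD}. Throughout, $n\ge4$, $n!!=1\cdot3\cdots(2n-1)$, and
$$R=\Z[l^{\pm1},\delta^{\pm1},m]\big/\big(m(1-\delta)-(l-l^{-1})\big).$$

\begin{Thm}[{\cite[Theorem 1.1]{CGWD}}]\label{th:main}
Let $B$ be the BMW algebra of type $\D_n$ over $R$. Then $B$ is a free
$R$-module of rank
$$(2^n+1)n!!-(2^{n-1}+1)n!,$$
and $B\otimes_R\Q(l,\delta)$ is semisimple.
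\end{Thm}

Apart from textbook properties of Weyl groups, the proof quotes one result:
the standard orthogonal R-matrix satisfies the BMW relations of type $\A$
(Proposition~\ref{prop:FRT}). No basis theorem for a BMW or Brauer algebra is
assumed, not even in type $\A$.

Several ideas are borrowed. Lemma \ref{lm:path} goes back to \cite{BirWen}.
In type $\A$, a recursion similar to Proposition \ref{prop:rec} is deduced
from the Morton--Wassermann basis in \cite{PTW}. The ideal $\Theta$ and the
elements spanning $Z_k$ in Section \ref{sec:span} come from \cite{CGW,CGWD};
compare \cite[Lemma 5.6 and Proposition 6.4]{CGWD}. Obtaining the extra
generator of type $\D$ by conjugation with an involution is classical for
Hecke algebras and underlies the pole of \cite{CGW3}; for Hecke algebras on
tensor space see \cite{Bao}. Tensor representations of a BMW algebra of type
${\rm B}$, found by tom Dieck, are described in \cite{HO}. The specialization
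of $l$ to powers of $q$ is familiar from \cite{Wen}, and the independence
argument in Lemma \ref{lm:rank} is the usual one for Brauer's diagrams
\cite{Bra}.

\section{Overview}
Section \ref{sec:BMW} contains the presentation of $B$ and some short
consequences. In Section \ref{sec:rec} we express the subalgebra $B_k$ on the
first $k$ nodes in terms of $B_{k-1}$ and the left ideal $B_ke_k$. In the
language of diagrams, we follow only the strand that ends at the last point.
So the horizontal strands are never put in an order, and no two orders have
to be compared. Lemma \ref{lm:key} does this, and it takes the place of the
rewrite system.

In Section \ref{sec:span} the recursion gives a spanning set made of
\begin{itemize}
\item $2^{n-1}n!$ elements indexed by the Weyl group,
\item $2^{n-1}(n!!-n!)$ pairs $xe_2y$, $xg_1e_2y$, and
\item $n!!-n!$ elements of the ideal $\Theta$ generated by $e_1e_2$.
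\end{itemize}

Section \ref{sec:tensor} provides two families of representations. The first
annihilates $\Theta$ and satisfies $g_1e_2=qe_2$, where $m=q^{-1}-q$. As $q$
does not lie in the field of fractions of $R$, this family also separates the
two members of each pair. The second family identifies the nodes $1$ and $2$
and detects $\Theta$. In both, the generators act by symmetric matrices,
which accounts for semisimplicity. The proof is concluded in Section
\ref{sec:proof}.

\section{Elementary properties of the BMW algebra}\label{sec:BMW}
The diagram $\D_n$ has nodes $1,\ldots,n$ and edges $1\sim3$ and $i\sim i+1$
for $2\le i<n$.

\begin{Def}\label{df:BMW}
The algebra $B$ is the unital $R$-algebra with generators $g_i$, $e_i$
$(1\le i\le n)$ and the following relations.
\begin{enumerate}[(i)]
\item For all $i$:\quad $g_i^2=1-m(g_i-l^{-1}e_i)$,\quad
$g_ie_i=e_ig_i=l^{-1}e_i$,\quad $e_i^2=\delta e_i$.
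\item For $i\not\sim j$:\quad each of $g_i$, $e_i$ commutes with each of
$g_j$, $e_j$.
\item For $i\sim j$:\quad $g_ig_jg_i=g_jg_ig_j$,\quad
$g_jg_ie_j=e_ie_j=e_ig_jg_i$,\quad $e_ig_je_i=le_i$.
\end{enumerate}
\end{Def}

Reversal of words defines an anti-involution $x\mapsto x^\op$ of $B$, so each
identity has an \emph{opposite}. Interchanging the nodes $1$ and $2$ defines
an automorphism $\tau$. By (i),
\begin{equation}\label{eq:inv}
g_i^{-1}=g_i+m-me_i.
\end{equation}
Let $i\sim j$. By (iii), the unit $g_jg_i$ conjugates $e_j$ to $e_i$. Also
$e_ie_je_i=e_ig_jg_ie_i=e_i$, and both $g_jg_ie_je_i$ and $g_jg_ie_jg_ig_j$
are equal to $e_ie_je_i$. Hence
\begin{equation}\label{eq:adj}
e_ie_je_i=e_i,\qquad g_ie_je_i=g_j^{-1}e_i,\qquad
g_ie_jg_i=g_j^{-1}e_ig_j^{-1}.
\end{equation}

\begin{Remark}
The presentation in \cite[Table 1]{CGWD} lists six more relations, which are
noted there to be redundant. Four of them result from (\ref{eq:adj}) and its
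opposite on expanding the inverses by (\ref{eq:inv}). The other two, for
$i\sim j\sim k$, result from
$e_je_ig_ke_j=e_jg_ig_jg_ke_j=e_jg_ie_ke_j$ and
$e_jg_ig_ke_j=e_je_ig_j^{-1}g_ke_j$.
\end{Remark}

For $R$-submodules $X$, $Y$ of $B$, we write $XY$ for the span of all
products $xy$. Put $A_i=R+Rg_i+Re_i$. This is a subalgebra, and it is also
spanned by $1$, $g_i^{-1}$, $e_i$.

\begin{Lm}\label{lm:A}
For $i\sim j$ the following hold.
\begin{enumerate}[(i)]
\item $A_ie_je_i=A_je_i$. In particular, $A_iA_je_i=A_je_i$.
\item $e_iA_je_i=Re_i$.
\item $A_iA_jA_i=A_jA_iA_j$.
\end{enumerate}
\end{Lm}

\begin{proof}
Parts (i) and (ii) are immediate from (\ref{eq:adj}) and the defining
relations. By (i) and its opposite, $A_iA_je_i$ and $e_iA_jA_i$ lie in
$A_jA_iA_j$. So does $g_iA_jg_i$, by the braid relation and (\ref{eq:adj}).
Thus $A_iA_jA_i\subseteq A_jA_iA_j$, and (iii) follows by symmetry.
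\end{proof}

\begin{Lm}\label{lm:path}
Let $i_1\sim\cdots\sim i_s$ be distinct nodes and let $P_t$ be the subalgebra
generated by $A_{i_1},\ldots,A_{i_t}$, with $P_0=R$. Then
$P_s=P_{s-1}A_{i_s}P_{s-1}$ and $P_se_{i_s}=P_{s-1}e_{i_s}$.
\end{Lm}

\begin{proof}
The case $s=1$ is clear. Let $s>1$ and put $i=i_s$, $j=i_{s-1}$. By induction
$P_{s-1}=P_{s-2}A_jP_{s-2}$, and $A_i$ commutes with $P_{s-2}$. So Lemma
\ref{lm:A} gives
\begin{align*}
A_iP_{s-1}A_i&=P_{s-2}A_iA_jA_iP_{s-2}\subseteq P_{s-1}A_iP_{s-1},\\
A_iP_{s-1}e_i&=P_{s-2}A_iA_je_iP_{s-2}=P_{s-1}e_i.
\end{align*}
Therefore $P_{s-1}A_iP_{s-1}$ and $P_{s-1}e_i$ are left ideals of $P_s$. They
contain $1$ and $e_i$, respectively.
\end{proof}

Let $W$ be the Weyl group of type $\D_n$, with simple roots
$\a_1=\eps_1+\eps_2$ and $\a_i=\eps_i-\eps_{i-1}$ $(i\ge2)$ and simple
reflections $r_i$. The facts about $W$ that we use can be found in
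\cite[Chapters 1 and 2]{GP}. For a reduced expression
$w=r_{i_1}\cdots r_{i_s}$, the unit $g_w=g_{i_1}\cdots g_{i_s}$ depends only
on $w$. We have $g_{wr_j}=g_wg_j^{\pm1}$, where the sign is that of the root
$w\a_j$. Likewise $g_{r_iw}=g_i^{\pm1}g_w$, so by (\ref{eq:inv})
\begin{equation}\label{eq:hecke}
g_ig_w\in Rg_{r_iw}+Rg_w+Re_ig_w.
\end{equation}

\begin{Lm}\label{lm:conj}
Suppose that $w\in W$ and the nodes $h$, $i$ satisfy $w\a_i=\a_h$.
\begin{enumerate}[(i)]
\item If $j\sim i$, then $g_we_ie_j=g_{wr_jr_i}e_j$.
\item $g_we_i=e_hg_w$.
\end{enumerate}
\end{Lm}

\begin{proof}
(i). The heights of the roots $w\a_j$ and $wr_j\a_i=w\a_j+\a_h$ differ by
one, so these roots have the same sign $\eta=\pm1$. Hence
\begin{equation}\label{eq:sign}
g_{wr_jr_i}=g_wg_j^\eta g_i^\eta.
\end{equation}
For either sign $g_j^\eta g_i^\eta e_j=e_ie_j$, by Definition
\ref{df:BMW}(iii) and (\ref{eq:adj}).

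(ii). We use induction on the length of $w$. If $w\ne1$, choose $j$ with
$w\a_j$ negative; then $j\ne i$. If $j\not\sim i$, then $g_w=g_{w'}g_j$ with
$w'$ shorter and $w'\a_i=\a_h$, and $g_j$ commutes with $e_i$. If $j\sim i$,
then (\ref{eq:sign}) gives $g_w=g_{w'}g_ig_j$ with $w'=wr_jr_i$ shorter and
$w'\a_j=\a_h$, and $g_ig_je_i=e_jg_ig_j$. In both cases the statement for
$w'$ implies the one for $w$.
\end{proof}

\section{A recursion along cosets}\label{sec:rec}

\begin{Notation}\label{not:tower}
Put $J_0=J_1=\emptyset$ and $J_k=\{1,\ldots,k\}$ for $2\le k\le n$. We write
\begin{itemize}
\item $B_k$ for the subalgebra generated by the $A_i$ with $i\in J_k$,
\item $W_k$ for the subgroup generated by the $r_i$ with $i\in J_k$,
\item $C_k$ for the set of shortest representatives of the cosets $wW_{k-1}$
in $W_k$,
\item $G_k$ for the span of the $g_w$ with $w\in W_k$,
\item $E_k$ for the span of the $e_j$ with $j\in J_k\setminus J_{k-1}$.
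\end{itemize}
Thus $B_1=R$, $B_2=A_1A_2$, $E_2=Re_1+Re_2$, and $E_k=Re_k$ for $k\ge3$.
The same definitions with $J_k'=J_k\setminus\{1\}$ in place of $J_k$ give
objects $B_k'$, $W_k'$, $C_k'$, $G_k'$, $E_k'$ of type $\A_{k-1}$. For
$k\ge2$ we have $|W_k|=2^{k-1}k!$, $|C_k|=2k$, and $|C_k'|=k$.
\end{Notation}

Note that $A_k$ commutes with $B_{k-2}$, and that $B_k$ and $G_k$ are stable
under opposition. Lengths add in the product $W_k=C_kW_{k-1}$, so
\begin{equation}\label{eq:G}
G_k=\sum_{c\in C_k}g_cG_{k-1}=\sum_{c\in C_k}G_{k-1}g_c^\op.
\end{equation}
By (\ref{eq:hecke}),
\begin{equation}\label{eq:modI}
B_k=G_k+\sum_{i\in J_k}B_ke_iB_k.
\end{equation}
All of this holds with primes as well. The next lemma is the main step of the
upper bound.

\begin{Lm}\label{lm:key}
Let $k\ge3$. Suppose that $T$ is a left $B_{k-1}$-submodule and $L$ is a left
$B_k$-submodule of $B$ such that
$$e_kT\subseteq L+G_{k-2}\,e_kE_{k-1}T.$$
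Then $G_kT+L$ is a left $B_k$-module. The same holds with primes.
\end{Lm}

\begin{proof}
By (\ref{eq:hecke}) it suffices to show $e_ig_wT\subseteq G_kT+L$ for
$i\in J_k$ and $w\in W_k$. The module $e_ig_wT$ does not change when $w$ is
shortened by $r_i$ on the left or by a simple reflection of $W_{k-1}$ on the
right. So we may assume that $w\in C_k$ and that $\b=w^{-1}\a_i$ is positive.

Suppose that $\b$ is a root of $W_{k-1}$. As $w$ maps the simple roots of
$W_{k-1}$ to positive roots and $w\b$ has height one, $\b=\a_j$ for some
$j\in J_{k-1}$. By Lemma \ref{lm:conj}(ii),
$e_ig_wT=g_we_jT\subseteq G_kT$.

Otherwise $\b=\eps_k\pm\eps_a$ with $a<k$, where only the minus sign occurs
in the primed case. These roots form one $W_{k-1}$-orbit and $W_{k-2}$ fixes
$\a_k$, so $\b=d\a_k$ for some $d\in C_{k-1}$. By Lemma \ref{lm:conj}(ii) and
the hypothesis,
$$e_ig_wT=e_ig_{wd}T=g_{wd}e_kT\subseteq
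L+\sum_{u\in W_{k-2}}g_{wdu}\,e_kE_{k-1}T,$$
because lengths add in $wdu$. Each $v=wdu$ maps $\a_k$ to $\a_i$, and each
$j\in J_{k-1}\setminus J_{k-2}$ is adjacent to $k$. Hence
$g_ve_ke_jT=g_{vr_jr_k}e_jT\subseteq G_kT$ by Lemma \ref{lm:conj}(i).
\end{proof}

\begin{Prop}\label{prop:rec}
For $k\ge2$ we have $B_k=G_kB_{k-1}+B_kE_kG_{k-1}$. Consequently, for
$k\ge3$,
\begin{equation}\label{eq:rec}
B_k=\sum_{c\in C_k}g_cB_{k-1}+\sum_{d\in C_{k-1}}B_ke_kg_d^\op.
\end{equation}
The same holds with primes.
\end{Prop}

\begin{proof}
The case $k=2$ is clear. For $k\ge3$, the opposite of the statement for $k-1$
is $B_{k-1}=B_{k-2}G_{k-1}+G_{k-2}E_{k-1}B_{k-1}$. Multiplying on the left by
$e_k$, which commutes with $B_{k-2}$, we find that Lemma \ref{lm:key} applies
to $T=B_{k-1}$ and $L=B_ke_kG_{k-1}$. So $G_kB_{k-1}+L$ is a left ideal of
$B_k$, and it contains $1$. Formula (\ref{eq:rec}) follows by (\ref{eq:G}).
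\end{proof}

\begin{Cor}\label{cor:typeA}
For $k\ge2$, the algebra $B_k'$ is spanned by $k!!$ elements.
\end{Cor}

\begin{proof}
This is true for $B_2'=A_2$. By Lemma \ref{lm:path}, $B_k'e_k=B_{k-1}'e_k$.
So for $k\ge3$ the primed version of (\ref{eq:rec}) writes $B_k'$ as a sum of
$2k-1$ linear images of $B_{k-1}'$.
\end{proof}

\section{A spanning set}\label{sec:span}
Put $f=e_1e_2$ and $\Theta_k=B_kfB_k$ for $k\ge2$, and write
$\Theta=\Theta_n$. We treat this ideal first, and then the left ideal
$B_ke_k$ occurring in (\ref{eq:rec}).

\begin{Prop}\label{prop:Theta}
For $k\ge2$, the ideal $\Theta_k$ is spanned by $k!!-k!$ elements.
\end{Prop}

\begin{proof}
We have $\Theta_2=Rf$. Let $k\ge3$, and let $P$ and $Q$ be the subalgebras
generated by $A_3,\ldots,A_k$ and by $A_4,\ldots,A_k$, respectively. For
$i=1,2$, Lemma \ref{lm:path} applied to the path $k,\ldots,3,i$ shows
$A_iPe_i=Pe_i$. Hence $B_kf=Pf=B_k'f$, and by opposition $fB_k=fP$. The same
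lemma gives $P=QA_3Q$. As $Q$ commutes with $e_1$ and $e_2$, Lemma
\ref{lm:A}(ii) yields $fPe_2=Qf$. Therefore
\begin{equation}\label{eq:Thetae}
\Theta_k=B_k'fB_k'\qquad\text{and}\qquad\Theta_ke_2=B_k'f.
\end{equation}
As $e_2$ and $e_k$ are conjugate in $B_k'$, it follows that
$\Theta_k=\Theta_ke_kB_k'=\Theta_ke_kB_{k-1}'$. By (\ref{eq:modI}),
$B_{k-1}'=G_{k-1}'+B_{k-1}'e_2B_{k-1}'$. Substituting this and using
(\ref{eq:Thetae}) again, we obtain
\begin{equation}\label{eq:Thetagen}
\Theta_k=B_k'\Theta_{k-1}+\Theta_ke_kG_{k-1}'.
\end{equation}

We claim that in fact
\begin{equation}\label{eq:Thetarec}
\Theta_k=G_k'\Theta_{k-1}+\Theta_ke_kG_{k-1}'.
\end{equation}
For $k=3$ this holds because $B_3'f=A_3f$ is spanned by $f$, $g_3f$, and
$e_3f=g_2g_3f$. For $k>3$, the opposite of the claim for $k-1$ is
$\Theta_{k-1}=\Theta_{k-2}G_{k-1}'+G_{k-2}'e_{k-1}\Theta_{k-1}$. So the
primed version of Lemma \ref{lm:key} applies to $T=\Theta_{k-1}$ and
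$L=\Theta_ke_kG_{k-1}'$. The right hand side of (\ref{eq:Thetarec}) is
therefore a left $B_k'$-module, and the claim follows from
(\ref{eq:Thetagen}).

As an $R$-module, $\Theta_ke_k\cong\Theta_ke_2=B_k'e_2e_1$ is a quotient of
$B_k'e_2\cong B_k'e_k=B_{k-1}'e_k$. By Corollary \ref{cor:typeA} it is
spanned by $(k-1)!!$ elements. By (\ref{eq:Thetarec}), (\ref{eq:G}), and
induction, $\Theta_k$ is spanned by
$k\big((k-1)!!-(k-1)!\big)+(k-1)(k-1)!!=k!!-k!$ elements.
\end{proof}

\begin{Notation}
Put $Z_2=A_1e_2$ and $Z_k=e_kZ_{k-1}e_k$ for $k\ge3$. For $2\le i\le k$,
write $e_{i,k}=e_ie_{i+1}\cdots e_k$ and $e_{k,i}=e_{i,k}^\op$. Thus
$Z_k=e_{k,3}Z_2e_{3,k}$ for $k\ge3$.
\end{Notation}

The module $Z_k$ contains $e_k$ and is stable under opposition. By Lemma
\ref{lm:A}(i) and its opposite,
\begin{equation}\label{eq:Z3}
Z_3=e_3A_1e_2e_3=e_3e_1A_3e_2e_3=e_3e_1A_2e_3.
\end{equation}
So $Z_k$ is stable under $\tau$ for $k\ge3$. As $Z_{k-1}$ has $e_{k-1}$ as a
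left factor, the same lemma gives
\begin{equation}\label{eq:AZ}
A_{k-1}Z_k=A_kZ_{k-1}e_k\qquad(k\ge3).
\end{equation}

\begin{Lm}\label{lm:Z}
The modules $Z_k$ have the following properties.
\begin{enumerate}[(i)]
\item $B_{k-2}Z_k=Z_kB_{k-2}$ for $k\ge2$.
\item $B_ke_k=B_{k-1}Z_k$ for $k\ge2$.
\item $B_ke_k=B_{k-1}e_k+G_{k-1}Z_k$ for $k\ge3$.
\end{enumerate}
\end{Lm}

\begin{proof}
(i). We may assume $k\ge4$. For $2\le i\le k-2$, Lemma \ref{lm:A}(i) and its
opposite give
$A_ie_{i+2}e_{i+1}e_i=e_{i+2}A_{i+1}e_i=e_{i+2}e_{i+1}e_iA_{i+2}$, so
$A_ie_{k,2}=e_{k,2}A_{i+2}$. As $A_{i+2}$ commutes with $A_1$ and $e_2$,
$$A_iZ_k=e_{k,2}A_{i+2}A_1e_{3,k}=e_{k,3}A_1A_{i+2}e_{2,k}=Z_kA_i.$$
Applying $\tau$ to the case $i=2$ gives the case $i=1$.

(ii). This is clear for $k=2$. Let $k\ge3$ and put $M=B_{k-1}Z_k$. Since
$e_k\in M\subseteq B_ke_k$, we only need $A_kM\subseteq M$. For $k=3$,
(\ref{eq:AZ}) gives $M=A_1A_3Z_2e_3$, so
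$A_3M=A_1A_3A_1Z_2e_3=M$ by Lemma \ref{lm:A}(iii).

Let $k\ge4$. Each element of $C_{k-1}$ has a reduced expression that is a
subword of $r_{k-1}\cdots r_3r_2r_1r_3\cdots r_{k-1}$. By induction,
$B_{k-1}e_{k-1}=B_{k-2}e_{k-1}Z_{k-2}e_{k-1}$. So (\ref{eq:rec}) shows
$$B_{k-1}=B_{k-2}A_{k-1}B_{k-2}A_{k-1}B_{k-2}.$$
By (i), $M$ is a $B_{k-2}$-bimodule and $A_kM=B_{k-2}XB_{k-2}$, where
\begin{align*}
X&=A_kA_{k-1}B_{k-2}A_{k-1}Z_k\\
&=A_kA_{k-1}A_k\,B_{k-2}Z_{k-1}e_k&&\text{by (\ref{eq:AZ})}\\
&=A_{k-1}A_kA_{k-1}\,B_{k-2}Z_{k-1}e_k&&\text{by Lemma \ref{lm:A}(iii)}\\
&=A_{k-1}A_k\,B_{k-2}Z_{k-1}e_k&&\text{by (ii) for $k-1$}\\
&=A_{k-1}B_{k-2}A_{k-1}Z_k\subseteq M&&\text{by (\ref{eq:AZ})}.
\end{align*}

(iii). By (ii) and (\ref{eq:modI}), it suffices to show
$e_iB_{k-1}Z_k\subseteq B_{k-1}e_k$ for $i\in J_{k-1}$. Using $\tau$ and
conjugation in $B_{k-1}$, we may take $i=k-1$. The opposite of (ii) for
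$k-1$, followed by (i), gives
$$e_{k-1}B_{k-1}Z_k=Z_{k-1}B_{k-2}Z_k=(Z_{k-1}e_kZ_{k-1})\,e_kB_{k-2}.$$
The factor in parentheses lies in $B_{k-1}$ because
$e_{k-1}e_ke_{k-1}=e_{k-1}$, and $e_k$ commutes with $B_{k-2}$.
\end{proof}

\begin{Prop}\label{prop:span}
Put $a_k=2^{k-1}(k!!-k!)$. There are $x_s,y_s\in B$ $(1\le s\le a_n)$ and
$\theta_t\in\Theta$ $(1\le t\le n!!-n!)$ such that the $\theta_t$ span
$\Theta$ and the elements
\begin{equation}\label{eq:basis}
g_w\ \ (w\in W),\qquad x_se_2y_s,\qquad x_sg_1e_2y_s,\qquad\theta_t
\end{equation}
span $B$.
\end{Prop}

\begin{proof}
Call a submodule $xZ_2y$, with $x,y\in B$, a \emph{block}. Modulo $\Theta$ it
is spanned by $xe_2y$ and $xg_1e_2y$. In view of Proposition
\ref{prop:Theta}, it suffices to show that $B_k$ lies in the sum of $G_k$,
$\Theta$, and $a_k$ blocks.

Each $Z_k$ is a block. For $k=2$ we have $a_2=2$ and $B_2=G_2+Z_2+A_2e_1$,
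where $A_2e_1=e_1Z_3e_1$ by (\ref{eq:Z3}). Let $k\ge3$. By induction, each
summand $g_cB_{k-1}$ of (\ref{eq:rec}) lies in the sum of $G_k$, $\Theta$,
and $a_{k-1}$ blocks. By Lemma \ref{lm:Z}(iii), induction, and
$e_k\in Z_k$, the module $B_ke_k$ lies in the sum of $\Theta$ and
$a_{k-1}+|W_{k-1}|$ blocks. The total number of blocks is
\[
2k\,a_{k-1}+2(k-1)\big(a_{k-1}+2^{k-2}(k-1)!\big)=a_k.\qedhere
\]
\end{proof}

\section{Representations on tensor space}\label{sec:tensor}
Let $q$ be an indeterminate and let $N\ge n$. Define a ring homomorphism
$\phi_N:R\to\Q(q)$ by
$$l\mapsto q^{2N-1},\qquad m\mapsto q^{-1}-q,\qquad
\delta\mapsto1+\frac{q^{2N-1}-q^{1-2N}}{q-q^{-1}}.$$

\begin{Lm}\label{lm:ring}
The ring $R$ is a domain with field of fractions $\Q(l,\delta)$. If
$\mu,\nu\in R$ satisfy $\phi_N(\mu)+q\phi_N(\nu)=0$ for all $N\ge n$, then
$\mu=\nu=0$.
\end{Lm}

\begin{proof}
The polynomial defining $R$ is linear in $m$, with coprime coefficients in
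the factorial ring $\Z[l^{\pm1},\delta^{\pm1}]$. So it is prime, which gives
the first assertion. Embed $\Q(l,\delta)=\Q(l,m)$ in $\Q(l,q)$ by
$m=q^{-1}-q$. Then $\phi_N$ is evaluation at $l=q^{2N-1}$. As a rational
function of $l$ over $\Q(q)$, the element $\mu+q\nu$ has infinitely many
zeros, so it is $0$. The automorphism $q\mapsto-q^{-1}$ over $\Q(l)$ fixes
$R$, so $\mu-q^{-1}\nu=0$ as well.
\end{proof}

Let $V$ be the $\Q(q)$-vector space with basis $v_a$, for $a$ in
$\Omega=\{\pm1,\ldots,\pm N\}$. Put $p_a=q^{a-1}$ and $p_{-a}=q^{1-a}$ for
$a>0$. We write $[S]$ for $1$ if the statement $S$ is true and for $0$ if it
is false. Define operators on $V\otimes V$ by
\begin{align*}
\be(v_a\otimes v_b)&=[a=-b]\sum_{c\in\Omega}p_ap_c\,v_c\otimes v_{-c},\\
\bg(v_a\otimes v_b)&=q^{[a=b]-[a=-b]}\,v_b\otimes v_a
+(q-q^{-1})[a<b]\,v_a\otimes v_b\\
&\qquad-(q-q^{-1})[a=-b]\sum_{c\in\Omega,\ a+c<0}p_ap_c\,v_c\otimes v_{-c}.
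\end{align*}
Their matrices are symmetric, with entries in $\Z[q^{\pm1}]$. For
$2\le i\le n$, let $\bg_i$ and $\be_i$ act as $\bg$ and $\be$ on the factors
$i-1$ and $i$ of $V^{\otimes n}$.

The operator $\bg$ is the standard R-matrix $\hat R$ of the quantum group
${\rm O}_q(2N)$, with the indices $1,\ldots,2N$ renamed in increasing order.
The following classical fact is the result we quote; see \cite[\S1]{FRT} and
\cite[Sections 8.4 and 8.6]{KS}.

\begin{Prop}\label{prop:FRT}
With the parameters specialized by $\phi_N$, the operators $\bg_i$ and
$\be_i$ satisfy the relations of Definition \ref{df:BMW} for the nodes
$2,\ldots,n$.
\end{Prop}

Let $\kappa_s$ be the involution acting by $v_a\mapsto v_{-a}$ on the $s$-th
factor of $V^{\otimes n}$, and put
$$\bg_1=\kappa_1\bg_2\kappa_1,\qquad\be_1=\kappa_1\be_2\kappa_1.$$

\begin{Lm}\label{lm:rep}
There are ring homomorphisms $\rho_N,\sigma_N:B\to\End(V^{\otimes n})$,
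acting on scalars by $\phi_N$, which send $g_i,e_i$ to $\bg_i,\be_i$ for
$i\ge2$ and satisfy
$$\rho_N(g_1)=\bg_1,\quad\rho_N(e_1)=\be_1,\qquad
\sigma_N(g_1)=\bg_2,\quad\sigma_N(e_1)=\be_2.$$
Both turn opposition into transposition. Moreover, $\rho_N(\Theta)=0$ and
$\rho_N(g_1e_2)=q\rho_N(e_2)$.
\end{Lm}

\begin{proof}
Each relation of Definition \ref{df:BMW} involves at most two nodes. So
$\sigma_N$ exists by Proposition \ref{prop:FRT}, as $\bg_2$ commutes with
$\be_2$. Since $\kappa_1$ commutes with $\bg_i$ and $\be_i$ for $i\ge3$, the
existence of $\rho_N$ only requires that $\bg_1$, $\be_1$ commute with
$\bg_2$, $\be_2$. This can be checked on $V\otimes V=U_+\oplus U_-\oplus U_0$,
where the summands are spanned by the $v_a\otimes v_b$ with $a=b$, with
$a=-b$, and with $|a|\ne|b|$, respectively. The operators $\bg_2$, $\be_2$
preserve each summand, while $\kappa_1$ preserves $U_0$ and interchanges
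$U_+$ and $U_-$.

On $U_+$ we have $\bg_2=q$ and $\be_2=0$. Hence on $U_-$ we have $\bg_1=q$
and $\be_1=0$. This settles these two summands. As the image of $\be_2$ lies
in $U_-$, it also shows $\bg_1\be_2=q\be_2$ and $\be_1\be_2=0$.

On $U_0$ we have $\be_1=\be_2=0$. Write $u_{x,y}=v_a\otimes v_b$, where
$x=b-a$ and $y=b+a$. Then
\begin{align*}
\bg_2u_{x,y}&=u_{-x,y}+(q-q^{-1})[x>0]\,u_{x,y},\\
\bg_1u_{x,y}&=u_{x,-y}+(q-q^{-1})[y>0]\,u_{x,y}.
\end{align*}
These operators act on different indices, so they commute.

Finally, all generators are sent to symmetric matrices, which gives the
statement on opposition.
\end{proof}

\begin{Lm}\label{lm:rank}
The $\Q(q)$-spans of $\rho_N(B)$ and $\sigma_N(\Theta)$ have dimension at
least $2^{n-1}n!!$ and $n!!-n!$, respectively.
\end{Lm}

\begin{proof}
Products of the $\bg_i$ and $\be_i$ have entries in $\Z[q^{\pm1}]$. Such
matrices are linearly independent over $\Q(q)$ if their values at $q=1$ are
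independent over $\Q$. So we put $q=1$. Then $\bg$ interchanges the two
factors and all $p_a$ are $1$.

A matrix position for $V^{\otimes n}$ is a labeling of $n$ row points and $n$
column points by elements of $\Omega$. A \emph{signed diagram} is a partition
of these $2n$ points into $n$ pairs, with a sign on each pair. Its matrix has
entry $1$ if the labels are equal on each positive pair and opposite on each
negative pair, and entry $0$ otherwise. As $N\ge n$, this matrix has an entry
$1$ at a labeling that gives the $n$ pairs distinct absolute values. Such a
labeling determines the signed diagram. Hence the matrices of the $2^nn!!$
signed diagrams are linearly independent.

Call a signed diagram \emph{plain} if its positive pairs are exactly those
joining a row point to a column point. The matrices of the $n!!$ plain
diagrams are the products $\pi\,\be_2\be_4\cdots\be_{2t}\,\pi'$, where
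$0\le t\le n/2$ and $\pi$, $\pi'$ permute the tensor factors. Of these,
$n!!-n!$ have $t\ge1$. As $\sigma_N(e_1e_2)$ specializes to $2N\be_2$, the
bound for $\sigma_N(\Theta)$ follows.

The monoid generated by all $\bg_i$, $\be_i$ $(1\le i\le n)$ contains the
plain diagrams. It contains $\bg_1\bg_2=\kappa_1\kappa_2$, and so every
product of an even number of the $\kappa_s$. It is also stable under
conjugation by $\kappa_1$. Therefore it is stable under $X\mapsto KXK'$
whenever $K$ and $K'$ are products of the $\kappa_s$ with an even total
number of factors. Multiplication by $\kappa_s$ on the left (or right)
changes the sign of the pair through the $s$-th row (or column) point. So the
monoid contains all signed diagrams that differ from a plain one in an even
number of signs. There are $2^{n-1}n!!$ of these.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
The spanning family (\ref{eq:basis}) has
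$$2^{n-1}n!+2a_n+(n!!-n!)=(2^n+1)n!!-(2^{n-1}+1)n!$$
members. Consider a linear combination
$$b=\sum_w\lambda_wg_w+\sum_sx_s(\mu_s+\nu_sg_1)e_2y_s+\sum_t\xi_t\theta_t$$
with coefficients in $R$. We claim that all coefficients vanish if
$\rho_N(b)=\sigma_N(b)=0$ for all $N\ge n$.

By Proposition \ref{prop:span} and Lemma \ref{lm:rep}, the matrices
$\rho_N(g_w)$ and $\rho_N(x_se_2y_s)$ have the same $\Q(q)$-span as
$\rho_N(B)$. Their number is $2^{n-1}n!+a_n=2^{n-1}n!!$, so they are linearly
independent by Lemma \ref{lm:rank}. Thus $\rho_N(b)=0$ means
$$\phi_N(\lambda_w)=0\qquad\text{and}\qquad\phi_N(\mu_s)+q\phi_N(\nu_s)=0$$
for all $w$ and $s$. By Lemma \ref{lm:ring}, all $\lambda_w$, $\mu_s$,
$\nu_s$ are zero. Likewise, the $n!!-n!$ matrices $\sigma_N(\theta_t)$ have
the same span as $\sigma_N(\Theta)$ and so are independent. Hence
$\phi_N(\xi_t)=0$ for all $N\ge n$, and $\xi_t=0$. This proves the claim.

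The case $b=0$ shows that (\ref{eq:basis}) is a basis, so $B$ is free of the
stated rank. In particular, $B$ embeds in $B\otimes_R\Q(l,\delta)$.

Now let $b$ lie in the radical of this finite-dimensional algebra. After
clearing denominators we may assume $b\in B$. The element $b^\op b$ lies in
the radical, so it is nilpotent. If $X$ is $\rho_N(b)$ or $\sigma_N(b)$, then
$X^{\top}X$ is nilpotent by Lemma \ref{lm:rep}. Its trace, which is the sum
of the squares of the entries of $X$, is therefore zero. As the field $\Q(q)$
can be ordered, $X=0$. By the claim, $b=0$. So $B\otimes_R\Q(l,\delta)$ is
semisimple.\qed

\section{Discussion}
The inverse of $\delta$ was not used anywhere. So the proof shows that
Theorem \ref{th:main} already holds over
$\Z[l^{\pm1},\delta,m]/(m(1-\delta)-(l-l^{-1}))$. The rank of the Brauer
algebra of type $\D_n$, found in \cite{CFW} and used as an input in
\cite{CGWD}, follows from the theorem on setting $l=1$ and $m=0$.

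In \cite[Lemma 3.8]{CGWD}, linear independence is derived by dividing a
relation by a power of $l-1$ and passing to the Brauer algebra. That step
presupposes the absence of $(l-1)$-torsion. The question does not arise in
Lemma \ref{lm:rank}, where only matrices with polynomial entries are
specialized.

The longer analysis of \cite{CGWD} yields more than Theorem \ref{th:main}. It
gives a normal form for words in the Brauer monoid, and cellularity over
suitable extensions of $R$. These two results are not reproved here.

\end{document}
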